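# Global smooth solutions by Lie-transport noise: a proof by one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti, Butori and Luongo proved that high-mode Lie-transport noise prevents blow-up, with high probability, for logarithmically hyperdissipative Navier–Stokes equations. We give a short proof. In Itô form, the noise term is a small linear operator on $L^p(\Omega\times(0,\infty);L^2)$. Global existence therefore follows from Banach's fixed point theorem and Chebyshev's inequality. The proof gives an explicit bound on the blow-up probability and covers the critical exponent $p=4$. The same estimates give enhanced dissipation.

## 1. Introduction

### The equation

We use the setting of [ABL]. Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and $\Gamma=2\pi\mathbb Z^3\setminus\{0\}$. Let $H^s$ be the space of real, mean-zero, divergence-free fields with norm
$$|v|_s^2=\sum_{\xi\in\Gamma}|\xi|^{2s}|\hat v(\xi)|^2 .$$
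Write $H=H^0$ and $|v|=|v|_0$.

Let $g>0$ be increasing, with $\sup_r g(2r)/g(r)<\infty$, and suppose that $g(r)\to\infty$ and $g(r)/r^2\to0$ as $r\to\infty$. The main example is $g(r)=\log(1+r)$. Let $A$ have symbol $-|\xi|^2g(|\xi|)$. The vorticity equation, in Itô form, is
$$
d\omega+(\mathcal L_u\omega-A\omega-\nu\Delta\omega)\,dt+\sqrt\nu\sum_k\mathcal L_{\sigma_k}\omega\,dW^k=0,\qquad u=K\omega. \tag{1}
$$
Here $K=\nabla\times(-\Delta)^{-1}$ and $\mathcal L_uv=u\cdot\nabla v-v\cdot\nabla u=-\nabla\times(u\times v)$.

For $k=(m,j)\in\Gamma\times\{1,2\}$, the noise coefficient is $\sigma_k=\theta_ma_{m,j}e^{im\cdot x}$. The vectors $a_{m,j}=a_{-m,j}$, $j=1,2$, form an orthonormal basis of $m^\perp$. For an integer $n\ge4$,
$$
\theta_m=Z_n^{-1}|m|^{-3/2}\mathbf 1_{n\le|m|\le2n},\qquad \text{with } Z_n \text{ chosen so that }\sum_m\theta_m^2=\tfrac32 .
$$
The complex Brownian motions satisfy $W^{(-m,j)}=\overline{W^{(m,j)}}$. Apart from this relation, their real and imaginary parts are independent standard Brownian motions.

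The spaces $H^s_g$ and $\mathcal B_p=B^{-2/p}_{g,2,p}$ of mean-zero, divergence-free fields have norms
$$
\|v\|_{H^s_g}^2=\sum_\xi|\xi|^{2s}g(|\xi|)^{s+1}|\hat v(\xi)|^2,\qquad
\|v\|_{\mathcal B_p}^p=\sum_{j\ge-1}4^{-j}g(2^j)^{p/2-1}|\Delta_jv|^p,
$$
where $\Delta_j$ are Littlewood–Paley blocks.

A *local $p$-solution* is a pair $(\omega,\tau)$, consisting of a progressive process and a stopping time, such that almost surely

- $\omega\in L^p_{\rm loc}([0,\tau);H^0_g)$ and $\mathcal L_u\omega\in L^p_{\rm loc}([0,\tau);H_g^{-2})$;
- the integrated form of (1) holds in $H_g^{-2}$ on $[0,\tau)$.

It is the *unique maximal $p$-solution* if every local $p$-solution with the same initial datum is a restriction of it.

### The result

We measure the datum and the noise by
$$
[\omega_0]_p=\Big(\int_0^\infty|e^{t\Delta}\omega_0|^p\,dt\Big)^{1/p},\qquad
\delta^2=4\sup_{\xi\in\Gamma}\sum_{m\ne-\xi}\theta_m^2\,\frac{\nu}{\nu+g(|\xi+m|)} .
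$$
The first is the usual $B^{-2/p}_{2,p}$ norm, and $[\omega_0]_p\le C_{p,g}\|\omega_0\|_{\mathcal B_p}$ (see the Appendix). The second satisfies
$$
\delta^2\le \frac{6\nu}{g(\sqrt n)}+Cn^{-3/2}. \tag{2}
$$
Indeed, the terms with $|\xi+m|>\sqrt n$ contribute at most $6\nu/g(\sqrt n)$. There are at most $Cn^{3/2}$ other terms, and $\theta_m^2\le Cn^{-3}$.

**Theorem.** *Let $4\le p<\infty$, $\nu>0$, $n\ge4$ and $\omega_0\in\mathcal B_p$.*

**(a)** *Equation (1) has a unique maximal $p$-solution $(\omega,\tau)$. Almost surely $\tau>0$ and, for all $\vartheta\in[0,\frac12)$ and $l\in\mathbb N$,*
$$
\omega\in H^{\vartheta,p}_{\rm loc}([0,\tau);H_g^{-2\vartheta})\cap C([0,\tau);\mathcal B_p)\cap C^\vartheta_{\rm loc}((0,\tau);C^l(\mathbb T^3)).
$$

**(b)** *There is a constant $c_p$, depending only on $p$, with the following property. If $\nu\ge c_p[\omega_0]_p$ and $p\delta\le\frac12$, then there is a stopping time $\mu\le\tau$ with*
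$$
\mathbb P(\tau<\infty)\le\mathbb P(\mu<\infty)\le(p\delta/2)^p .
$$

**(c)** *Let $b\ge2$. If, in addition, $\delta$ is below a positive threshold depending only on $b$, then*
$$
|\omega_t|_{-1}\le De^{-2\pi^2\nu t}|\omega_0|_{-1}\quad\text{for all }t<\mu,
$$
*where $D$ is a random variable and $\mathbb E D^b$ is bounded in terms of $b$ alone.*

Given $M$ and $\varepsilon$, choose $\nu\ge c_pC_{p,g}M$ and then choose $n$ large. By (2), we get $\mathbb P(\tau=\infty)\ge1-\varepsilon$ whenever $\|\omega_0\|_{\mathcal B_p}\le M$. Thus (a) and (b) contain the main theorem of [ABL], Theorem 2.12. Since $\nu$ may be taken arbitrarily large, (c) contains their enhanced dissipation result, Theorem 2.13.

### Previous work and what is new

Using Galeati's scaling limit [G], Flandoli and Luo [FL] suppressed blow-up by pure transport noise acting on the vorticity. Luo [L] made this quantitative. Agresti treated transport noise acting on the velocity, first with hyperviscosity [A1] and then without it [A2]. These noises preserve enstrophy or energy, whereas Lie-transport noise preserves neither.

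For (1), the only earlier proof I know is that of [ABL], for $p>4$. It combines:

1. the abstract local theory of nonlinear SPDEs in critical spaces;
2. a scaling limit on a finite time interval, by uniform estimates, tightness and Skorokhod representation;
3. a global existence and decay theorem for the deterministic limit equation;
4. a small-data theorem uniform in $n$, based on an almost-cancellation in the energy balance;
5. a restart at a large time, to join steps 2 and 4.

The proof below uses none of these steps. The new point is that the noise term has operator norm at most $p\delta/2$ on $L^p(\Omega\times(0,\infty);H)$, a space that also controls the truncated nonlinearity. One contraction then gives existence, uniqueness and the probability bound on the whole half-line. The explicit bounds in (b) and (c), and the case $p=4$ of these statements, are also new.

Sections 2 and 3 contain this argument. They use only basic Itô calculus and the Sobolev and Hardy–Littlewood–Sobolev inequalities. Section 4 proves the regularity in (a). It quotes two standard results on linear equations with additive forcing, and needs no uniformity in $n$ or $T$. Section 5 proves (c).

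Several ingredients are borrowed. The contraction scheme is that of Fujita and Kato [FK], with the cutoff of de Bouard and Debussche [BD]. Putting the Itô corrector into the semigroup and exploiting $\sup_m\theta_m\to0$ comes from [FGL]. The use of $L^p$ in time, and the observation that the noise is of lower order than $A$, come from [A1, ABL]. The time-dependent weight in Section 4 follows Foias and Temam [FT].

## 2. Three estimates

Let $L=-A-\nu\Delta$, with symbol $\lambda(\xi)=|\xi|^2(\nu+g(|\xi|))$. Put $S(t)=e^{-tL}$ and $N(v,w)=\nabla\times(Kv\times w)$. Then (1) reads
$$
d\omega+L\omega\,dt=N(\omega,\omega)\,dt+B\omega\,d\beta. \tag{3}
$$
Here $\beta$ is a finite-dimensional real Brownian motion. The components of $Bv$ are $2\sqrt\nu\,\nabla\times(\operatorname{Re}\sigma_k\times v)$ and $-2\sqrt\nu\,\nabla\times(\operatorname{Im}\sigma_k\times v)$, with one $k$ from each pair $(\pm m,j)$. The norm of such a tuple is the $\ell^2$ sum of the norms of its components.

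Set $\chi=2\pi^2\nu$. Since $|\xi|\ge2\pi$, we have $L-\chi\ge L/2$. For $\kappa\ge-\chi$, define
$$
\nu_\kappa=\inf_{\xi\in\Gamma}\frac{\lambda(\xi)+\kappa}{|\xi|^2},\qquad
\|v\|_{q,\kappa}=\|e^{-\kappa t}v_t\|_{L^q(0,\infty;H)},\qquad \|v\|_q=\|v\|_{q,0}.
$$
Then $\nu_0\ge\nu$ and $\nu_{-\chi}\ge\nu/2$. Moreover $\nu_\kappa\to\infty$ as $\kappa\to\infty$, because $\nu_\kappa\ge\min\{g(r),\kappa/r^2\}$ for all $r,\kappa>0$.

Let $\mathcal X_\kappa$ be the Banach space of progressive processes with norm $(\mathbb E\|v\|_{p,\kappa}^p)^{1/p}$. Define, one Fourier mode at a time,
$$
\mathcal N(v,w)_t=\int_0^tS(t-s)N(v_s,w_s)\,ds,\qquad
(\mathcal Zv)_t=\int_0^tS(t-s)Bv_s\,d\beta_s .
$$
All Fourier multipliers below have real, even symbols.

**Lemma 1 (the noise is small).** *For $v\in H$,*
$$|Bv|_{-1}^2\le6\nu|v|^2,\qquad |L^{-1/2}Bv|\le\delta|v|.$$

*Proof.* The Fourier coefficient of $\nabla\times(\sigma_{m,j}\times v)$ at $\xi+m$ is $i\theta_m(\xi+m)\times(a_{m,j}\times\hat v(\xi))$. Hence, for any multiplier $F$,
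$$
|FBv|^2=2\nu\sum_k\|F\nabla\times(\sigma_k\times v)\|_{L^2}^2
\le4\nu\sum_\xi|\hat v(\xi)|^2\sum_{m\ne-\xi}\theta_m^2|\xi+m|^2F(\xi+m)^2. \tag{4}
$$
Take $F(\xi)=|\xi|^{-1}$ and $F(\xi)=\lambda(\xi)^{-1/2}$. ∎

The next inequality is a special case of [NVW, Theorem 1.1], with an explicit constant. We prove it directly.

**Lemma 2.** *Let $\Lambda$ be a multiplier with positive symbol, and let $G$ be progressive with $\Lambda^{-1/2}G\in\mathcal X_0$. Then $Z_t=\int_0^te^{-(t-s)\Lambda}G_s\,d\beta_s$ satisfies*
$$\|Z\|_{\mathcal X_0}\le\tfrac p2\|\Lambda^{-1/2}G\|_{\mathcal X_0}.$$

*Proof.* By monotone convergence, we may project onto finitely many modes. The function $V(z)=\int_0^\infty|e^{-r\Lambda}z|^p\,dr$ is then $C^2$. Differentiating $V(e^{-t\Lambda}z)$ at $t=0$ gives $V'(z)[\Lambda z]=|z|^p$. Also,
$$
V''(z)[h,h]\le p(p-1)|z|^{p-2}\int_0^\infty|e^{-r\Lambda}h|^2\,dr\le\frac{p^2}2|z|^{p-2}|\Lambda^{-1/2}h|^2 .
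$$
Apply Itô's formula to $V(Z)$ up to $\rho=j\wedge\inf\{t:|Z_t|\ge j\}$. Since $V\ge0=V(0)$,
$$
\mathbb E\int_0^\rho|Z|^p\,dt\le\frac{p^2}4\,\mathbb E\int_0^\rho|Z|^{p-2}|\Lambda^{-1/2}G|^2\,dt .
$$
Use Hölder's inequality and let $j\to\infty$. ∎

Take $\Lambda=L+\kappa\ge-\nu_\kappa\Delta$ and $G_t=e^{-\kappa t}Bv_t$. Lemmas 1 and 2 bound the operator norm of $\mathcal Z$:
$$
\|\mathcal Z\|_{\mathcal X_0\to\mathcal X_0}\le\frac{p\delta}2,\qquad
\|\mathcal Z\|_{\mathcal X_\kappa\to\mathcal X_\kappa}\le\frac p2\Big(\frac{6\nu}{\nu_\kappa}\Big)^{1/2}. \tag{5}
$$

Recall the Hardy–Littlewood–Sobolev (HLS) inequality: convolution with $|t|^{\eta-1}$ maps $L^r(\mathbb R)$ to $L^q(\mathbb R)$ if $1<r<q<\infty$ and $1/r=1/q+\eta$.

**Lemma 3.** *Let $\alpha=1-1/p$. There is $C_0=C_0(p)$ such that, for $q\in\{2,p\}$ and $\kappa\ge-\chi$,*
$$
\|\mathcal N(v,w)\|_{q,\kappa},\ \|\mathcal N(w,v)\|_{q,\kappa}\le C_0\,\nu_\kappa^{-\alpha}\|v\|_p\|w\|_{q,\kappa}.
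$$

*Proof.* For $v,w\in H$, let $f_1,f_2$ be the scalar functions with Fourier coefficients $|\hat v(\xi)|/|\xi|$ and $|\hat w(\xi)|$. Then $|\widehat{N(v,w)}(\xi)|\le|\xi|\,\widehat{f_1f_2}(\xi)$. The Sobolev embeddings $L^{3/2}\subset H^{-1/2}$ and $H^1\subset L^6$ give
$$
|N(v,w)|_{-3/2}\le C\|f_1f_2\|_{L^{3/2}}\le C\|f_1\|_{L^6}\|f_2\|_{L^2}\le C|v||w|. \tag{6}
$$
Since $2\alpha\ge3/2$ and $e^{-x}\le x^{-\alpha}$,
$$e^{-\kappa t}|S(t)f|\le|e^{\nu_\kappa t\Delta}f|\le(\nu_\kappa t)^{-\alpha}|f|_{-3/2}.$$
Consequently,
$$
e^{-\kappa t}|\mathcal N(v,w)_t|\le C\nu_\kappa^{-\alpha}\int_0^t(t-s)^{1/p-1}\,|v_s|\,e^{-\kappa s}|w_s|\,ds,
$$
and the same bound holds for $\mathcal N(w,v)$. Apply HLS and Hölder's inequality with $1/r=1/q+1/p<1$. ∎

## 3. The contraction

Call $(\omega,\tau)$ a *mild solution* if $\omega$ is progressive, $\omega\in L^p_{\rm loc}([0,\tau);H)$ almost surely, and each Fourier mode of (3) holds on $[0,\tau)$. By variation of constants, the last condition is equivalent to
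$$\omega=S(\cdot)\omega_0+\mathcal N(\omega,\omega)+\mathcal Z\omega\quad\text{on }[0,\tau).$$
Every local $p$-solution is a mild solution. In this section we construct the unique maximal mild solution and prove (b) for it. Section 4 shows that it is a $p$-solution.

### Step 1: the cutoff

For $R>0$ and a path $v$, put
$$
\rho_R(v)=\inf\{t:\|v\|_{L^p(0,t;H)}\ge R\},\qquad
\phi_v(t)=1\wedge\big(2-R^{-1}\|v\|_{L^p(0,t;H)}\big)_+,\qquad \tilde v=\phi_vv .
$$
Here $\inf\varnothing=\infty$, and paths are extended by zero after their lifetime. We have $\tilde v=v$ before $\rho_R(v)$. For $\kappa\ge0$,
$$
\|\tilde v\|_p\le2R,\qquad\|\tilde v-\tilde w\|_{p,\kappa}\le3\|v-w\|_{p,\kappa}. \tag{7}
$$
The first bound holds because $\phi_v=0$ after $\rho_{2R}(v)$. For the second, assume by symmetry that $\rho_{2R}(w)\le\rho_{2R}(v)$. Then
$$\tilde v-\tilde w=(\phi_v-\phi_w)\mathbf 1_{[0,\rho_{2R}(v))}v+\phi_w(v-w),$$
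and it remains to use $e^{-\kappa t}|\phi_v(t)-\phi_w(t)|\le R^{-1}\|v-w\|_{p,\kappa}$.

Define
$$\Phi_R(v)=S(\cdot)\omega_0+\mathcal N(\tilde v,\tilde v)+\mathcal Zv .$$
Since $L\ge-\nu\Delta$, we have $\|S(\cdot)\omega_0\|_p\le\nu^{-1/p}[\omega_0]_p$. Also,
$$\mathcal N(\tilde v,\tilde v)-\mathcal N(\tilde w,\tilde w)=\mathcal N(\tilde v-\tilde w,\tilde v)+\mathcal N(\tilde w,\tilde v-\tilde w).$$
By Lemma 3 and (7), $\Phi_R$ therefore maps $\mathcal X_\kappa$ to itself for $\kappa\ge0$, with Lipschitz constant at most
$$
12\,C_0R\,\nu_\kappa^{-\alpha}+\|\mathcal Z\|_{\mathcal X_\kappa\to\mathcal X_\kappa}. \tag{8}
$$

### Step 2: large $\kappa$ gives existence and uniqueness

For any $R$, (5) shows that (8) is at most $\frac12$ when $\kappa$ is large. Let $\omega^R$ be the fixed point. We use the version $\Phi_R(\omega^R)$, whose Fourier coefficients are continuous in time. With $\tau_R=\rho_R(\omega^R)>0$, the pair $(\omega^R,\tau_R)$ is a mild solution.

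Let $(\omega^1,\tau^1)$ and $(\omega^2,\tau^2)$ be any two mild solutions. Put
$$\rho=\tau^1\wedge\tau^2\wedge\rho_R(\omega^1)\wedge\rho_R(\omega^2),\qquad v^i=\mathbf 1_{[0,\rho)}\omega^i.$$
Then $\|v^i\|_p\le R$ and $v^i=\mathbf 1_{[0,\rho)}\Phi_R(v^i)$. Hence $\|v^1-v^2\|_{\mathcal X_\kappa}\le\frac12\|v^1-v^2\|_{\mathcal X_\kappa}$, so $v^1=v^2$. Letting $R\to\infty$ shows that the two solutions agree on $[0,\tau^1\wedge\tau^2)$.

In particular, $\tau_R$ increases with $R$, and the pairs $(\omega^R,\tau_R)$ define a mild solution $\omega$ with lifetime $\tau=\lim_{R\to\infty}\tau_R$. On $\{\tau<\infty\}$ we have $\|\omega\|_{L^p(0,\tau;H)}=\infty$, so no mild solution lives longer. Thus every mild solution is a restriction of $(\omega,\tau)$.

### Step 3: $\kappa=0$ gives (b)

Take
$$c_p=192\,C_0,\qquad R=\frac{\nu^\alpha}{48\,C_0},\qquad\mu=\tau_R .$$
Under the hypotheses of (b), $\|S(\cdot)\omega_0\|_p\le R/4$, and (8) is at most $\frac12$ already for $\kappa=0$. So $\Phi_R$ has a fixed point $v\in\mathcal X_0$, with
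$$\|v\|_{\mathcal X_0}\le2\|\Phi_R(0)\|_{\mathcal X_0}\le R/2 .$$
It equals $\omega^R$, because $\mathcal X_0\subset\mathcal X_\kappa$ for $\kappa\ge0$.

Lemma 3 gives $\|\mathcal N(\tilde v,\tilde v)\|_p\le C_0\nu^{-\alpha}(2R)^2\le R/4$. Therefore, almost surely,
$$\|v\|_p\le R/2+\|\mathcal Zv\|_p.$$
On $\{\mu<\infty\}$ the left side is at least $R$. By Chebyshev's inequality and (5),
$$
\mathbb P(\mu<\infty)\le\mathbb P\big(\|\mathcal Zv\|_p\ge R/2\big)\le\Big(\frac2R\cdot\frac{p\delta}2\cdot\frac R2\Big)^p=\Big(\frac{p\delta}2\Big)^p. \qquad∎
$$

## 4. Regularity: proof of (a)

Every compact subset of $[0,\tau)$ lies in some $[0,\tau_R)$. It therefore suffices to study $v=\omega^R$ on $[0,T]$, for arbitrary $R$ and $T$. Constants in this section may depend on all parameters except $\kappa$.

### Smoothness for positive times

We repeat the estimate for $\Phi_R$ with a Sobolev index that grows in time. Fix $\gamma>0$ and put
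$$\|w\|_*^p=\mathbb E\int_0^Te^{-p\kappa t}|w_t|_{\gamma t}^p\,dt .$$
The multiplier $J_t$ with symbol $e^{-\kappa t}|\xi|^{\gamma t}$ satisfies $J_tS(t-s)=e^{-(t-s)\Lambda}J_s$, where $\Lambda$ has symbol
$$\lambda(\xi)+\kappa-\gamma\log|\xi|\ge(\nu_\kappa-\gamma)|\xi|^2 .$$
Uniformly for $0\le r\le\gamma T$,
$$
|Bw|_{r-1}\le C|w|_r,\qquad|N(w,w)|_{r-3/2}\le C|w|\,|w|_r. \tag{9}
$$
The first bound follows from (4) and $|\xi+m|\le(1+2n)|\xi|$. The second follows by inserting $|\xi+\eta|^r\le2^r(|\xi|^r+|\eta|^r)$ into the proof of (6).

Suppose $\nu_\kappa-\gamma\ge1$. Lemma 2 and the proof of Lemma 3, applied with this $\Lambda$ and with $\|\tilde w\|_p\le2R$, give
$$
\|\Phi_R(w)\|_*\le[\omega_0]_p+C\big((\nu_\kappa-\gamma)^{-\alpha}+(\nu_\kappa-\gamma)^{-1/2}\big)\|w\|_* .
$$
For large $\kappa$, the coefficient of $\|w\|_*$ is at most $\frac12$. The Picard iterates starting from $0$ then have $\|\cdot\|_*$-norm at most $2[\omega_0]_p$. They converge to $v$ in $L^p(\Omega\times(0,T);H)$, so $\|v\|_*<\infty$ by Fatou's lemma. Since $\gamma$ is arbitrary,
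$$v\in L^p(\Omega\times(t_0,T);H^s)\quad\text{for all }s\text{ and all }t_0\in(0,T).$$

For almost every $t_0$, the field $v_{t_0}$ is thus almost surely smooth, and
$$v_t=v_{t_0}+\int_{t_0}^t\big(N(\tilde v,\tilde v)-Lv\big)\,dr+\int_{t_0}^tBv\,d\beta .$$
By (9), $p\ge4$ and $\lambda(\xi)\le C|\xi|^4$, both integrands lie almost surely in $L^2(t_0,T;H^s)$ for every $s$. So, in every $H^s$, the first integral is $\frac12$-Hölder and the second is continuous.

It follows that $v$ and $Bv$ have bounded paths in every $H^s$ on $[t_0,T]$. After localization, the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion show that the second integral is $\vartheta$-Hölder for all $\vartheta<\frac12$. By Sobolev embedding, $v\in C^\vartheta([t_0,T];C^l(\mathbb T^3))$ for every $l$.

### Regularity up to time zero

We quote two linear results. Let $L$ be positive, self-adjoint and invertible on a separable Hilbert space $Y_0$, and let $2<p<\infty$. Put $Y_s=D(L^s)$, $Y_{\rm tr}=(Y_0,Y_1)_{1-1/p,p}$ and
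$$\mathcal M=C([0,T];Y_{\rm tr})\cap\bigcap_{0\le\vartheta<1/2}H^{\vartheta,p}(0,T;Y_{1-\vartheta}).$$

- **(F1)** If $z\in Y_{\rm tr}$ and $f\in L^p(0,T;Y_0)$, then $e^{-tL}z+\int_0^te^{-(t-s)L}f_s\,ds$ lies in $W^{1,p}(0,T;Y_0)\cap L^p(0,T;Y_1)\subset\mathcal M$. See [dS] and [PS, Chapters 3–4].
- **(F2)** If $G\in L^p(\Omega\times(0,T);Y_{1/2})$ is progressive, then $\int_0^te^{-(t-s)L}G_s\,d\beta_s$ has paths in $\mathcal M$ almost surely. This is [NVW, Theorem 1.2] with $q=2$, applied on $Y_{1/2}$.

Take $Y_0=H_g^{-2}$. Comparing symbols gives $Y_{1-\vartheta}=H_g^{-2\vartheta}$, and in particular $Y_{1/2}=H^{-1}$. The Appendix shows that $Y_{\rm tr}=\mathcal B_p$. By Lemma 1, (F1) and (F2), almost surely
$$
S(\cdot)\omega_0+\mathcal Zv\in\mathcal M\subset H^{1/8,p}(0,T;H^{-1/4})\subset L^{2p}(0,T;H^{-1/4}).
$$
The last inclusion is Sobolev embedding in time, valid since $\frac18\ge\frac1{2p}$.

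For the remaining term of $v$, (6) and heat smoothing give
$$|\mathcal N(\tilde v,\tilde v)_t|_{-1/4}\le C\int_0^t(t-s)^{-5/8}|\tilde v_s|^2\,ds .$$
Here $|\tilde v|^2\in L^{p/2}$, and $t^{-5/8}\le Ct^{3/(2p)-1}$ on $(0,T)$. By HLS, the right side lies in $L^{2p}(0,T)$. Hence $v\in L^{2p}(0,T;H^{-1/4})$ almost surely.

Finally, $N(w,w)=-\nabla\times\operatorname{div}(Kw\otimes Kw)$ and $H^{3/4}\subset L^4$. Therefore
$$\|N(w,w)\|_{H_g^{-2}}\le C\|Kw\|_{L^4}^2\le C|w|_{-1/4}^2 .$$
So $N(\tilde v,\tilde v)\in L^p(0,T;Y_0)$ almost surely, and (F1) gives $v\in\mathcal M$.

All terms in the integrated form of (3) now belong to $H_g^{-2}$, so the modewise equation holds in that space. Thus $(\omega,\tau)$ is a $p$-solution with the stated regularity. By Step 2, it is the unique maximal one. ∎

This completes the proof of the main theorem of [ABL].

## 5. Enhanced dissipation: proof of (c)

We use a standard energy inequality. Suppose that a continuous adapted Hilbert-valued process $z$ and an increasing process $Q\ge0$ satisfy
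$$\|z_t\|^2+Q_t=\|z_0\|^2+\int_0^t\|G\|^2ds+2\int_0^t\langle z,G\rangle\,d\beta .$$
Then
$$
\mathbb E\Big(\sup_t\|z_t\|^2+Q_\infty\Big)^{b/2}\le C_b\,\mathbb E\Big(\|z_0\|^2+\int_0^\infty\|G\|^2ds\Big)^{b/2}. \tag{10}
$$
Indeed, Burkholder–Davis–Gundy bounds the martingale contribution by $C_b\,\mathbb E(\sup\|z\|^2\int\|G\|^2)^{b/4}$. After localization, Young's inequality absorbs the supremum.

Keep $R$ and $\mu$ from Step 3, and recall that $\chi=2\pi^2\nu$. For $T<\infty$, put
$$v=\mathbf 1_{[0,\mu\wedge T)}\omega,\qquad \|w\|_\sharp=(\mathbb E\|w\|_{2,-\chi}^b)^{1/b},\qquad\Lambda=L-\chi\ge L/2.$$
Since $\|v\|_p\le R$ and $v$ vanishes after $T$, we have $\|v\|_\sharp<\infty$. The three terms of the mild equation satisfy
$$
\|S(\cdot)\omega_0\|_\sharp\le\nu^{-1/2}|\omega_0|_{-1},\qquad
\|\mathcal N(v,v)\|_\sharp\le\tfrac14\|v\|_\sharp,\qquad
\|\mathcal Zv\|_\sharp\le C_b'\delta\|v\|_\sharp .
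$$
The first bound follows by integrating each mode, using $2(\lambda(\xi)-\chi)\ge\nu|\xi|^2$. The second is Lemma 3 with $q=2$ and $\kappa=-\chi$. For the third, apply (10) in $H$, first on finitely many modes, to $z_t=\Lambda^{-1/2}e^{\chi t}(\mathcal Zv)_t$. Here $Q_\infty=2\|\mathcal Zv\|_{2,-\chi}^2$, and $|G_t|\le\sqrt2\,\delta e^{\chi t}|v_t|$ by Lemma 1.

If $C_b'\delta\le\frac14$, we conclude that
$$\|v\|_\sharp\le2\nu^{-1/2}|\omega_0|_{-1}. \tag{11}$$

Now let $z$ be $e^{\chi t}\omega^R_t$, stopped at $\mu\wedge T$. Apply Itô's formula for $|z|_{-1}^2$ in the Gelfand triple $H_g^0\subset H^{-1}\subset H_g^{-2}$ [LR, Theorem 4.2.5]. The nonlinear term vanishes, since
$$\langle N(\omega,\omega),(-\Delta)^{-1}\omega\rangle=\int(u\times\omega)\cdot u\,dx=0 .$$
So (10) applies in $H^{-1}$, with $Q_t=2\int_0^te^{2\chi s}|\Lambda^{1/2}v_s|_{-1}^2ds$ and $G_t=e^{\chi t}Bv_t$. By Lemma 1 and (11),
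$$
\mathbb E\sup_{t<\mu\wedge T}e^{b\chi t}|\omega_t|_{-1}^b\le C_b\,\mathbb E\big(|\omega_0|_{-1}^2+6\nu\|v\|_{2,-\chi}^2\big)^{b/2}\le C_b''|\omega_0|_{-1}^b .
$$
Let $T\to\infty$ and take $D=\sup_{t<\mu}e^{\chi t}|\omega_t|_{-1}/|\omega_0|_{-1}$. If $\omega_0=0$, then $\omega=0$ and we take $D=0$. ∎

## Appendix: the norm of the initial datum

We verify the usual semigroup description of Besov norms in the presence of the weight $g$. Suppose $\lambda_{j+1}\ge4\lambda_j>0$, $x_j\ge0$ and $c>0$. Then, with constants depending on $c$ and $p$,
$$
\sum_j\frac{x_j^p}{\lambda_j}\lesssim\int_0^\infty\sup_j\big(e^{-ct\lambda_j}x_j\big)^p\,dt\le\int_0^\infty\Big(\sum_je^{-ct\lambda_j}x_j\Big)^pdt\lesssim\sum_j\frac{x_j^p}{\lambda_j}.
$$
For the first inequality, integrate over the disjoint intervals $[1/\lambda_j,2/\lambda_j]$. For the last, Hölder's inequality bounds the integrand by
$$\Big(\sum_je^{-ct\lambda_j}(t\lambda_j)^{\frac1{2(p-1)}}\Big)^{p-1}\sum_je^{-ct\lambda_j}(t\lambda_j)^{-1/2}x_j^p .$$
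The first factor is bounded because the $\lambda_j$ grow at least geometrically. The second integrates to $C\sum_jx_j^p/\lambda_j$.

Taking $\lambda_j=4^j$ and $x_j=|\Delta_jv|$ gives
$$[v]_p^p\simeq\sum_j4^{-j}|\Delta_jv|^p\lesssim\|v\|_{\mathcal B_p}^p.$$
Taking $\lambda_j=4^jg(2^j)$ and $x_j=g(2^j)^{1/2}|\Delta_jv|$, and using the doubling property of $g$, gives
$$\|v\|_{\mathcal B_p}^p\simeq\int_0^\infty\|S(t)v\|_{H_g^0}^p\,dt\simeq\int_0^\infty\|LS(t)v\|_{Y_0}^p\,dt .$$
The last expression is the $p$-th power of an equivalent norm on $(Y_0,Y_1)_{1-1/p,p}$ [T, §1.14.5]. Hence $Y_{\rm tr}=\mathcal B_p$.
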